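\documentclass[11pt]{article}
\usepackage[a4paper, margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage[colorlinks, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{claim}{Claim}[theorem]
\newcommand{\bl}{\operatorname{bl}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}

\title{Prescribed Solution Counts in Boolean Formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\beta(k)$ denote the least number of terms or clauses in a DNF or CNF with exactly $k$ satisfying assignments. We show that $\beta(k)\le(\frac12+o(1))(\log\log k)^2/\log\log\log k$, with asymptotic equality for almost all $k$, and we disprove a conjecture of Chandran, Gajjala and Meel on $\beta(k)$. The same method gives a topology with exactly $k$ open sets on $(1+o(1))\log k$ points, which determines the growth rate in a problem of Ragnarsson and Tenner.
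\end{abstract}

\section{Introduction}

Counting the solutions of a Boolean formula is among the basic problems of enumeration. Valiant~\cite{Valiant} proved that it is \#P-complete, even for monotone formulas. Applications often call for a weighted count, and Chakraborty, Fried, Meel and Vardi~\cite{CFMV} reduced this to the unweighted problem by replacing each weight with a small formula that has a prescribed number of solutions. Their reduction raises an inverse question: how small can such a formula be?

Inverse questions of this kind have a long history in combinatorics. Sharp~\cite{Sharp}, Stephen~\cite{Stephen} and Stanley~\cite{Stanley} studied which integers are the number of open sets of a topology on $n$ points. Erd\H{o}s and Ern\'e~\cite{EE} considered the number of cliques in an $n$-vertex graph. Their lower bound on the number of attainable values was improved by Kov\'acs and Nagy~\cite{KN}, and then by Neve, Pokrovskiy and Shapiro~\cite{NPS}, whose construction is our starting point.

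In this paper, we settle the question for formulas in normal form. A \emph{DNF} is a disjunction of terms, each a conjunction of literals, and a \emph{CNF} is a conjunction of clauses, each a disjunction of literals. A formula is \emph{monotone} if it has no negated variable. Every formula comes with a finite set of variables, not all of which need appear in it. Let $\beta(k)$ be the least number of terms or clauses in a DNF or CNF with exactly $k$ solutions. The construction in~\cite{CFMV} gives $\beta(k)=O(\log k)$.

Chandran, Gajjala and Meel~\cite{CGM} asked for the true size of $\beta(k)$ and proved the following bounds, which to our knowledge are the best known. Here $\bl(k)$ is the number of maximal blocks of ones in the binary expansion of $k$. All logarithms are binary.

\begin{theorem}[\cite{CGM}]\label{thm:CGM}
For every $k\ge3$, we have
\[
\log(\bl(k)+1)\le\beta(k)\le\min\bigl\{20\sqrt{\log k}\,\log\log k,\ \bl(k)+1\bigr\}.
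\]
\end{theorem}

The lower bound comes from inclusion--exclusion, which writes $k$ as a short signed sum of powers of two. For the first upper bound, digits of $k$ are arranged in a square array, and each is controlled by the intersection of a row term with a column term. These bounds place the worst case between $\Omega(\log\log k)$ and $O(\sqrt{\log k}\log\log k)$. We determine it asymptotically, including the leading constant.

\begin{theorem}\label{thm:main}
Let $\lambda(k)\coloneqq(\log\log k)^2/\log\log\log k$. The following hold as $k\to\infty$.
\begin{enumerate}
\item For every $k$, some monotone DNF on $\lfloor\log k\rfloor+2$ variables has exactly $k$ solutions and at most $(\frac12+o(1))\lambda(k)$ terms.
\item For all $k$ outside a set of natural density zero, we have $\beta(k)\ge(\frac12-o(1))\lambda(k)$.
\end{enumerate}
\end{theorem}

It was conjectured in~\cite{CGM} that $\beta(k)$ is bounded by a polynomial in $\log\bl(k)$. This would give a bound polynomial in $\log\log k$, which Theorem~\ref{thm:main} confirms. The conjecture itself is false, however, as the bound $\bl(k)+1$ is attained.

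\begin{theorem}\label{thm:blocks}
For every $b\ge2$, there exists $k$ with $\bl(k)=b$ and $\beta(k)=b+1$.
\end{theorem}

Our construction also applies to finite topologies. Let $m(k)$ be the least number of points in a topology with exactly $k$ open sets, and let $f(n)$ be the least $k\ge2$ such that no topology on $n$ points has exactly $k$ open sets. Clearly $m(k)\ge\log k$, and $f(n)=o(2^n)$ by~\cite{EE}. Improving on Vollert, Ragnarsson and Tenner~\cite{RT} proved that $m(k)\le\frac43\lfloor\log k\rfloor+2$ and $f(n)>2^{3(n-2)/4}$. They left open whether this is the correct growth rate of $f(n)$. We show that the correct rate is $2^{(1-o(1))n}$.

\begin{theorem}\label{thm:top}
We have $m(k)\le\log k+O\bigl((\log\log k)^2\bigr)$, and hence $f(n)\ge2^{n-O(\log^2n)}$.
\end{theorem}

\section{Notation and Outline of Proof}

We write $[n]=\{1,\dots,n\}$. The digit of an integer in \emph{position} $i$ is the coefficient of $2^i$ in its binary expansion. A \emph{down-set} on a finite set $V$ is a family of subsets of $V$ closed under taking subsets. It is \emph{generated} by $S_1,\dots,S_t$ if it equals $2^{S_1}\cup\dots\cup2^{S_t}$. As noted in~\cite{CGM}, an assignment satisfies the monotone DNF $\bigvee_{j\in[t]}\bigwedge_{v\in V\setminus S_j}v$ exactly when its set of false variables lies in this down-set. For the upper bound, it therefore suffices to find a down-set with $k$ members and few generators.

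Let $\cD_0,\cD_1,\dots,\cD_w$ be down-sets on $V$ with $\cD_i\subseteq\cD_0$ for all $i$, and let $y_1,\dots,y_w$ be new points. The \emph{cone sum} of $\cD_1,\dots,\cD_w$ over $\cD_0$ is
\[
\cD_0\cup\bigcup_{i\in[w]}\bigl\{S\cup\{y_i\}:S\in\cD_i\bigr\}.
\]
This is a down-set with $\sum_{i=0}^w|\cD_i|$ members. It is generated by the generators of $\cD_0$ together with the sets $S\cup\{y_i\}$, where $S$ is a generator of $\cD_i$.

The idea we take from~\cite{NPS} is that $O(\ell)$ objects can control $2^\ell$ binary digits of a count. There, each digit is addressed by a transversal of $\ell$ pairs of vertices, by means of blocks whose sizes are powers of two, and is switched by one further vertex. All side effects fall on higher digits, so graphs responsible for consecutive intervals of digits can be glued together. We follow this plan, with cone sums in place of their clique sums.

Two changes lead to the optimal bound. First, we replace transversals with an antichain given by Berger's code~\cite{Berger}, so that only $\ell+O(\log\ell)$ generators are needed for the addresses. Second, we use one system of addresses for many intervals of digits, at the cost of a single generator per interval. The resulting \emph{base down-sets} are built in Section~\ref{sec:base}. If $k$ has $n$ digits, each of them divides the number of uncontrolled digits by $(\log n)^{1-o(1)}$. We sum them in Section~\ref{sec:upper}.

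For the lower bounds, we view the terms of a formula as points of a metric space and take a minimum spanning tree, a standard way to list the scales of a finite metric. In Section~\ref{sec:lower}, we show that producing the leading $2^d$ digits of a typical $k$ requires, for most $d$, about $d$ tree edges with lengths within a factor $(\log n)^{1+o(1)}$ of $2^d$. The same tree gives Theorem~\ref{thm:blocks} in Section~\ref{sec:blocks}. Section~\ref{sec:top} treats topologies.

\section{Constructing the Base Down-sets}\label{sec:base}

We begin with the system of addresses. Given weights $\omega_1,\dots,\omega_h$ and $K\subseteq[h]$, write $\omega(K)\coloneqq\sum_{p\in K}\omega_p$.

\begin{lemma}\label{lem:address}
Let $\ell\ge1$, $q\coloneqq2^\ell$ and $h\coloneqq\ell+\lceil\log(\ell+1)\rceil$. There exist positive integers $\omega_1,\dots,\omega_h$ with $q+\ell\le\omega([h])\le q+3\ell$, and sets $K_0,\dots,K_{q-1}\subseteq[h]$, with the following property. Given a positive integer $r$ and signs $\varepsilon_K\in\{-1,1\}$, define
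\[
F(X)\coloneqq\sum_{K\subseteq[h]}\varepsilon_K\,2^{\,r\omega(K)+|\{s'\in X\,:\,K_{s'}\subseteq K\}|}\qquad\text{for }X\subseteq\{0,\dots,q-1\}.
\]
Then for every $X$ and every $s\in\{0,\dots,q-1\}\setminus X$, we have
\begin{equation}\label{eq:switch}
F(X\cup\{s\})-F(X)\equiv\varepsilon_{K_s}2^{r(\ell+s)}\pmod{2^{r(\ell+s+1)}}.
\end{equation}
\end{lemma}

\begin{proof}
Let $u\coloneqq h-\ell$, so that $\ell<2^u\le2\ell$. Set $\omega_p\coloneqq2^{p-1}+1$ for $p\in[\ell]$ and $\omega_{\ell+p}\coloneqq2^{p-1}$ for $p\in[u]$. The total weight is $q+\ell+2^u-2$, which lies in the required range.

For $0\le s<q$, let $z(s)$ be the number of zeros among the $\ell$ binary digits of $s$. Let $K_s$ consist of those $p\in[\ell]$ for which $s$ has a one in position $p-1$, and those $\ell+p$ for which $z(s)$ has a one in position $p-1$. Then
\[
\omega(K_s)=s+(\ell-z(s))+z(s)=\ell+s.
\]
Moreover, the sets $K_s$ form an antichain. Indeed, if $K_s\subseteq K_{s'}$, then the first $\ell$ coordinates give $z(s)\ge z(s')$, with equality only if $s=s'$, while the last $u$ coordinates give $z(s)\le z(s')$.

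Adding $s$ to $X$ doubles the terms of $F(X)$ with $K\supseteq K_s$ and leaves the others unchanged. Hence the left side of~\eqref{eq:switch} is the sum of these terms. By the antichain property, the term with $K=K_s$ equals $\varepsilon_{K_s}2^{r(\ell+s)}$. Every $K\supsetneq K_s$ has $\omega(K)\ge\ell+s+1$, so its term vanishes modulo $2^{r(\ell+s+1)}$.
\end{proof}

\begin{lemma}\label{lem:base}
Let $a,\ell,R$ be positive integers with $a\ge\ell$, and let $q$ and $h$ be as in Lemma~\ref{lem:address}. There exists a constant $C=C_{a,\ell,R}$ such that for every integer $x$, there is a down-set $\cD$ with the following properties.
\begin{enumerate}
\item It has at most $h+R+1$ generators, and its ground set has at most $a+(R+1)q+2\ell+R$ points.
\item We have $|\cD|\equiv C+2^ax\pmod{2^{a+Rq}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take the weights and sets from Lemma~\ref{lem:address}. The ground set is a disjoint union $P\sqcup W\sqcup Z$, defined as follows. Let $P_1\subseteq\dots\subseteq P_R=P$ be sets with $|P_i|=a-\ell+(i-1)q$, and let $Z=\{z_1,\dots,z_R\}$. Let
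\[
W\coloneqq B_1\sqcup\dots\sqcup B_h\sqcup\{d_0,\dots,d_{q-1}\},\qquad\text{where }|B_p|=\omega_p.
\]
Since $|W|\le2q+3\ell$, the ground set has the required size. For $p\in[h]$ and $X\subseteq\{0,\dots,q-1\}$, put
\[
A_p\coloneqq W\setminus\bigl(B_p\cup\{d_s:p\in K_s\}\bigr)\qquad\text{and}\qquad W(X)\coloneqq B_1\cup\dots\cup B_h\cup\{d_s:s\in X\}.
\]
For $K\subseteq[h]$, the number of points of $W(X)$ that lie in $A_p$ for every $p\notin K$ is $\omega(K)+|\{s\in X:K_s\subseteq K\}|$. By inclusion--exclusion, the number of subsets of $W(X)$ contained in no $A_p$ is therefore $F(X)$, taken with $r=1$ and $\varepsilon_K=(-1)^{h-|K|}$.

Given sets $X_1,\dots,X_R\subseteq\{0,\dots,q-1\}$, let $\cD$ be generated by the $h+R+1$ sets
\[
P\cup W,\qquad P\cup Z\cup A_p\quad(p\in[h]),\qquad P_i\cup\{z_i\}\cup W(X_i)\quad(i\in[R]).
\]
The first $h+1$ of these generate a down-set whose size $C_0$ does not depend on the sets $X_i$. A subset of $P_i\cup\{z_i\}\cup W(X_i)$ lies outside that down-set exactly when it contains $z_i$ and its intersection with $W$ is contained in no $A_p$. Such subsets are distinct for distinct $i$, and so
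\begin{equation}\label{eq:size}
|\cD|=C_0+\sum_{i\in[R]}2^{|P_i|}F(X_i).
\end{equation}

Let $C$ be the value of~\eqref{eq:size} when all $X_i$ are empty. By~\eqref{eq:switch}, adding $s$ to $X_i$ changes $|\cD|$ by an odd multiple of $2^e$, where $e=a+(i-1)q+s$. As $(i,s)$ varies, $e$ takes each value in $[a,a+Rq)$ once. Start with all $X_i$ empty and go through the pairs in increasing order of $e$. On reaching $(i,s)$, we have $|\cD|\equiv C+2^ax\pmod{2^e}$ by induction. If the congruence fails modulo $2^{e+1}$, add $s$ to $X_i$, which repairs it. After the last pair, the second property holds.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}: the Upper Bound}\label{sec:upper}

The first part of Theorem~\ref{thm:main} follows from the next statement.

\begin{theorem}\label{thm:upper}
Let $n$ be sufficiently large and let $L\coloneqq\log n$. For every $k$ with $2^{n-1}\le k<2^n$, there is a down-set on $n+1$ points with exactly $k$ members whose number of generators is at most
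\[
\Bigl(\frac12+O\Bigl(\frac{\log\log L}{\log L}\Bigr)\Bigr)\frac{L^2}{\log L}.
\]
\end{theorem}

\begin{proof}
Set $R\coloneqq\lfloor L/\log^2L\rfloor$. We first choose intervals $[a_1,a_2),\dots,[a_w,a_{w+1})$ of digit positions. Let $a_1\coloneqq\lceil L\rceil$, and write $\Delta_i\coloneqq n-a_i$. As long as $\Delta_i\ge12LR$, let $q_i=2^{\ell_i}$ be the power of two with $\Delta_i/(2R)<q_i\le\Delta_i/R$, and set
\[
R_i\coloneqq\lfloor\Delta_i/q_i\rfloor-2,\qquad a_{i+1}\coloneqq a_i+R_iq_i.
\]
Then $q_i>6L$, $1\le R_i\le2R$, and $2q_i\le\Delta_{i+1}<3q_i\le3\Delta_i/R$. The process therefore stops at some $w$ with $0<\Delta_{w+1}<12LR$. With $\gamma\coloneqq\log(R/3)$, we have
\begin{equation}\label{eq:levels}
\ell_i\le\log\Delta_i\le L-(i-1)\gamma\quad\text{for }i\in[w],\qquad\text{and}\qquad w\le L/\gamma+1\le L.
\end{equation}

Since $a_i\ge L\ge\ell_i$, we may apply Lemma~\ref{lem:base} with parameters $a_i,\ell_i,R_i$. Let $C_i$ be the resulting constant. The corresponding down-sets use at most
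\[
a_i+(R_i+1)q_i+2\ell_i+R_i\le n-q_i+2L+2R\le n-2-w
\]
points, so we may place all of them on one set $U$ of size $n-2-w$.

\begin{claim}\label{clm:sum}
We can choose base down-sets $\cD_1,\dots,\cD_w$ whose cone sum $\cE$ over $2^U$ has the following property. The integer $k'\coloneqq k-|\cE|$ lies in $[2^{n-2},2^n)$ and has at most $a_1+\Delta_{w+1}$ non-zero digits.
\end{claim}

\begin{proof}
Let $C\coloneqq2^{|U|}+\sum_iC_i$, and let $c\in[0,2^{a_1})$ be the residue of $k-C$ modulo $2^{a_1}$. By Lemma~\ref{lem:base}, the difference $e_i\coloneqq|\cD_i|-C_i$ can be made congruent modulo $2^{a_{i+1}}$ to any multiple of $2^{a_i}$. We may thus choose $\cD_1,\dots,\cD_w$ in turn so that
\[
e_1+\dots+e_i\equiv k-C-c\pmod{2^{a_{i+1}}}\qquad\text{for each }i\in[w].
\]
As $|\cE|=C+\sum_ie_i$, this gives $k'\equiv c\pmod{2^{a_{w+1}}}$. The ground set of $\cE$ has $n-2$ points, so $2^{n-2}\le k'<2^n$. Hence all non-zero digits of $k'$ lie in positions $[0,a_1)\cup[a_{w+1},n)$.
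\end{proof}

Label the ground set of $\cE$ as $\{0,\dots,n-3\}$, and let
\[
\cI\coloneqq\Bigl\{S\subseteq\{0,\dots,n-1\}:\sum_{i\in S}2^i<k'\Bigr\}.
\]
This is a down-set with $k'$ members, and it contains $\cE$ because $k'\ge2^{n-2}$. If $k'=\sum_{i\in N}2^i$, then $\cI$ is generated by the sets $\{0,\dots,j-1\}\cup\{i\in N:i>j\}$ for $j\in N$. To see this, consider the largest element on which a given $S\in\cI$ differs from $N$.

The cone sum of $\cE$ over $\cI$ has $k$ members and $n+1$ points. Each $\cD_i$ has at most $\ell_i+3R$ generators. By Claim~\ref{clm:sum} and~\eqref{eq:levels}, the total number of generators is at most
\[
a_1+\Delta_{w+1}+1+\sum_{i\in[w]}(\ell_i+3R)\le\sum_{i\in[w]}\bigl(L-(i-1)\gamma\bigr)+O(LR)\le\frac{L^2}{2\gamma}+O(LR).
\]
The theorem follows, since $\gamma=\log L-O(\log\log L)$ and $LR\le L^2/\log^2L$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}: the Lower Bound}\label{sec:lower}

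Consider a DNF or CNF on a set $V$ of variables, with $t$ terms or clauses and $k\ge1$ solutions. A term or clause containing both a variable and its negation can be deleted, so we assume that there is none. Let $S_j$ be the set of variables that do not appear in the $j$th term or clause. For a DNF, put $I\coloneqq[t]$. For a CNF, put $I\coloneqq\{0\}\cup[t]$ and $S_0\coloneqq V$. Two indices in $[t]$ \emph{conflict} if their terms or clauses contain opposite literals. Inclusion--exclusion gives
\begin{equation}\label{eq:IE}
k=\sum_{\emptyset\ne J\subseteq I}c_J\,2^{g(J)},\qquad\text{where }g(J)\coloneqq\Bigl|\bigcap_{j\in J}S_j\Bigr|.
\end{equation}
Here $c_J=0$ if $J$ contains a conflicting pair, or if the formula is a CNF and $0\notin J$. Otherwise, $c_J=(-1)^{|J|+1}$.

Let $E\coloneqq\max_{j\in I}|S_j|$. For a DNF, we have $2^E\le k\le t2^E$. For a CNF, we have $2^{E-t}\le k\le2^E$, since fixing one true literal per clause from a given solution leaves at least $E-t$ variables free. In both cases,
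\begin{equation}\label{eq:E}
|E-\log k|\le t.
\end{equation}

Give each pair $e=ij$ of indices the \emph{length} $\delta_e\coloneqq|S_i\triangle S_j|$, and fix a minimum spanning tree $T$ on $I$. It has at most $t$ edges. For non-empty $J\subseteq I$, let $T_J$ be the smallest subtree containing $J$, and let $\theta(J)\coloneqq E-g(J)$.

\begin{lemma}\label{lem:tree}
Every edge of $T_J$ has length at most $2\theta(J)$. For every $j\in J$, we have
\[
E-|S_j|\le\theta(J)\le E-|S_j|+\sum_{e\in T_J}\delta_e.
\]
\end{lemma}

\begin{proof}
An edge of $T_J$ lies on the path in $T$ between some $i,i'\in J$. By the minimality of $T$, its length is at most $|S_i\setminus S_{i'}|+|S_{i'}\setminus S_i|\le2(E-g(J))$. The lower bound on $\theta(J)$ is immediate. For the upper bound, a variable in $S_j\setminus S_i$ with $i\in J$ belongs to the symmetric difference along some edge of the path from $j$ to $i$.
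\end{proof}

The second part of Theorem~\ref{thm:main} is a consequence of the following.

\begin{theorem}\label{thm:lower}
Let $L\coloneqq\log n$. All but $o(2^n)$ integers $k\in[2^n]$ satisfy
\[
\beta(k)\ge\Bigl(\frac12-O\Bigl(\frac{\log\log L}{\log L}\Bigr)\Bigr)\frac{L^2}{\log L}.
\]
\end{theorem}

\begin{proof}
We need only consider formulas with $t\le L^2$. Set $\rho\coloneqq L\log^4L$ and $\eta\coloneqq L/\log L$, and call an integer $d\in[\eta,L]$ a \emph{scale}. At scale $d$, an edge $e$ of $T$ is \emph{short} if $\delta_e\le2^d/\rho$, and \emph{long} if $2^d/\rho<\delta_e\le2^{d+1}$. Let $\sigma(d)$ be the total length of the short edges, and let $\nu(d)$ be the number of long edges. The formula is \emph{thin} at scale $d$ if
\[
\nu(d)\le d-\eta\qquad\text{and}\qquad\sigma(d)\le2^d/\log^3L.
\]

\begin{claim}\label{clm:thin}
Let $n$ be sufficiently large, let $d$ be a scale, and let $\Lambda\coloneqq2^d$. At most $2^{n-\Lambda/2}$ integers $k\in[2^n]$ are solution counts of formulas with $t\le L^2$ that are thin at scale $d$.
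\end{claim}

\begin{proof}
Note that $\Lambda\le n$, and that $\Lambda\ge2^\eta$ grows faster than any power of $L$. All estimates below are uniform in $d$.

Let $T'$ be the spanning forest on $I$ formed by the short and long edges. Let $k^*$ be the part of the sum~\eqref{eq:IE} over those $J$ that lie within one component of $T'$. By Lemma~\ref{lem:tree}, every other $J$ has $\theta(J)>\Lambda$. Together with~\eqref{eq:E}, this gives
\[
|k-k^*|\le2^{t+1}2^{E-\Lambda}\le2^{n-\Lambda+2t+1}.
\]
As $t=o(\Lambda)$, it suffices to show that $k^*$ takes at most $2^{o(\Lambda)}$ values.

Root each component of $T'$ at its least index. We first specify whether the formula is a DNF or a CNF, the value of $t$, the conflicting pairs, the forest $T'$ with its edges marked short or long, and the size $|S_j|\le n+t$ for each root $j$. There are $2^{O(L^4)}=2^{o(\Lambda)}$ choices for these data, and they determine all coefficients $c_J$.

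Next, consider a component $Q$ and a variable $v$ lying in some but not all of the sets $S_j$ with $j\in Q$. The \emph{record} of $(Q,v)$ consists of the non-empty set of edges $ij$ of $Q$ with $v\in S_i\triangle S_j$, together with a bit stating whether $v$ lies in the set at the root. A record determines $Q$ and $\{j\in Q:v\in S_j\}$. The number of variables common to all sets in $Q$ can be recovered from the records and the size of the set at the root. Hence the multiset of records determines $g(J)$ for every $J$ within a component, and so determines $k^*$. Observe that each edge $e$ of $T'$ occurs in exactly $\delta_e$ records.

Let $s\coloneqq\lfloor\eta/(6\log L)\rfloor$. Call a record \emph{light} if it contains at most $s$ short edges, and \emph{heavy} otherwise. The number of possible light records is at most
\[
2\cdot2^{\nu(d)}(t+1)^s\le2^{d-\eta+1}L^{3s}\le2\Lambda\cdot2^{-\eta/2}.
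\]
Each has multiplicity at most $2\Lambda$, because it contains an edge of $T'$. The logarithm of the number of possible multisets of light records is therefore at most $2\Lambda\cdot2^{-\eta/2}\log(2\Lambda+1)=o(\Lambda)$.

There are at most $\sigma(d)/s$ heavy records, and together they contain at most $\sigma(d)$ occurrences of short edges. We write them down one after another. Each record takes $\nu(d)+1\le L+1$ bits for its long edges and its root bit. It takes a further $O(\log L)$ bits for each short edge, including a flag that marks the last one. The resulting string has length at most
\[
\frac{(L+1)\,\sigma(d)}{s}+O\bigl(\sigma(d)\log L\bigr)=O\bigl(\sigma(d)\log^2L\bigr)=O(\Lambda/\log L).
\]
Thus there are also only $2^{o(\Lambda)}$ possible multisets of heavy records, which proves the claim.
\end{proof}

Summed over all scales, Claim~\ref{clm:thin} excludes at most $L\cdot2^{n-2^{\eta-1}}=o(2^n)$ integers. Let $k$ be any other integer in $[2^n]$, and take a formula with $k$ solutions and $t\le L^2$. It is thin at no scale. An edge $e$ is short only when $2^d\ge\rho\delta_e$, so summing a geometric series for each edge gives
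\[
\sum_d\frac{\sigma(d)}{2^d}\le\frac{2t}{\rho}\le\frac{2L}{\log^4L}.
\]
Hence $\sigma(d)>2^d/\log^3L$ for at most $2\eta$ scales. Every other scale has $\nu(d)>d-\eta$. On the other hand, each edge is long for at most $\log\rho+2$ scales. It follows that
\[
t\,(\log\rho+2)\ge\sum_d\nu(d)\ge\frac{L^2}{2}-O(L\eta).
\]
Since $\log\rho=\log L+4\log\log L$, this is the required bound.
\end{proof}

\section{Proof of Theorem~\ref{thm:blocks}}\label{sec:blocks}

We choose $k$ so that the $2b$ ends of its blocks lie at very different distances from its leading digit.

\begin{proof}[Proof of Theorem~\ref{thm:blocks}]
Let $d_0\coloneqq0$ and $d_i\coloneqq(10b^2)^i$ for $i\in[2b-1]$. Put $n\coloneqq d_{2b-1}$ and
\[
k\coloneqq\sum_{i=0}^{2b-1}(-1)^i\,2^{n-d_i}.
\]
Then $\bl(k)=b$ and $2^{n-1}\le k<2^n$, and Theorem~\ref{thm:CGM} gives $\beta(k)\le b+1$. Suppose that some formula with $t\le b$ terms or clauses has $k$ solutions. We use the notation of Section~\ref{sec:lower}. By~\eqref{eq:E}, we have $|E-n|\le b+1$.

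Fix $i$ and let $e\coloneqq n-d_i$. In the definition of $k$, the summands before the $i$th are multiples of $2^{e+b+2}$, and the remaining ones have a sum of absolute value between $2^{e-1}$ and $2^e$. So $k$ is at distance at least $2^{e-1}$ from every multiple of $2^{e+b+2}$. If $|g(J)-e|\ge b+2$ held for all $J$, then~\eqref{eq:IE} would place $k$ at distance less than $2^{b+1}2^{e-b-2}=2^{e-1}$ from such a multiple. Hence some $J_i$ has $|g(J_i)-e|\le b+1$, and so $|\theta(J_i)-d_i|\le2b+2\le3b$. By the choice of the $d_i$, it follows that
\begin{equation}\label{eq:sep}
\theta(J_{i'})>2b\,\theta(J_i)\qquad\text{whenever }0\le i<i'\le2b-1.
\end{equation}

We now assign to each non-empty $J\subseteq I$ a number $\mu(J)$, taking at most $2b-1$ different values in all, such that
\begin{equation}\label{eq:mu}
\mu(J)/2\le\theta(J)\le b\,\mu(J).
\end{equation}
For a DNF, pick $j\in J$, and let $\mu(J)$ be the maximum of $E-|S_j|$ and the lengths of the edges of $T_J$. The tree $T$ has $t$ vertices and $t-1$ edges, so there are at most $2t-1\le2b-1$ values, and Lemma~\ref{lem:tree} gives~\eqref{eq:mu}. For a CNF, let $\mu(J)\coloneqq\max_{j\in J}|V\setminus S_j|$. There are at most $t+1\le2b-1$ values, as $b\ge2$. In this case $\theta(J)=|\bigcup_{j\in J}(V\setminus S_j)|$, so~\eqref{eq:mu} holds again.

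By the pigeonhole principle, $\mu(J_i)=\mu(J_{i'})$ for some $i<i'$. Then~\eqref{eq:mu} gives $\theta(J_{i'})\le2b\,\theta(J_i)$, contradicting~\eqref{eq:sep}.
\end{proof}

\section{Proof of Theorem~\ref{thm:top}}\label{sec:top}

An \emph{ideal} of a poset $P$ is a downward closed subset, and we write $\iota(P)$ for the number of ideals. The ideals form a topology on $P$, so it suffices to construct small posets with $\iota(P)=k$.

We use some standard facts (see~\cite{RT}). Reversing the order preserves $\iota$. Adding an isolated point doubles $\iota$. Placing a poset $P'$ entirely above $P$ gives $\iota(P)+\iota(P')-1$ ideals. In particular, by doubling and adding one, every $k\ge1$ is attained on at most $2\log k$ points.

\begin{lemma}\label{lem:poset}
Let $\ell\ge1$, $q\coloneqq2^\ell$ and $N\coloneqq3(q+\ell)$. For every integer $k$, there is a poset $H$ on a set $M\sqcup Y$ with the following properties.
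\begin{enumerate}
\item Every element of $M$ is minimal, $N\le|M|\le N+q+6\ell$, and $|Y|\le8\ell+7$.
\item We have $\iota(H)\equiv k\pmod{2^N}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take the weights and sets from Lemma~\ref{lem:address}. Let $M\coloneqq B_1\sqcup\dots\sqcup B_h\sqcup\{d_0,\dots,d_{q-1}\}$, where now $|B_p|=3\omega_p$. This set has the required size. Given $x_0,\dots,x_{q-1}\in\{0,\dots,7\}$, form a poset $H_0$ by adding points $y_1,\dots,y_h$ and a chain $c_1<\dots<c_7$. The point $y_p$ lies above $B_p$ and above every $d_s$ with $p\in K_s$. The point $c_i$ lies above every $d_s$ with $x_s<i$. There are no other relations.

Consider the ideals that omit exactly those $y_p$ with $p\in K$ and contain exactly $i$ points of the chain. In such an ideal, we may freely choose the points of $B_p$ for $p\in K$, and the points $d_s$ with $K_s\subseteq K$ and $x_s\ge i$. All other points of $M$ are forced. Thus
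\[
\iota(H_0)=\sum_{i=0}^7F\bigl(\{s:x_s\ge i\}\bigr),
\]
where $F$ is taken with $r=3$ and all signs positive. By~\eqref{eq:switch}, raising $x_s$ by one increases $\iota(H_0)$ by $8^{\ell+s}$ modulo $8^{\ell+s+1}$.

Start with all $x_s=0$, and let $c\in[0,8^\ell)$ satisfy $\iota(H_0)+c\equiv k\pmod{8^\ell}$. Choosing $x_0,x_1,\dots,x_{q-1}$ in turn, we extend this congruence to the modulus $8^{\ell+q}=2^N$. Finally, obtain $H$ by placing above $H_0$ a poset with $c+1$ ideals and at most $6\ell$ points. Then $\iota(H)=\iota(H_0)+c$, and the set $Y\coloneqq H\setminus M$ has at most $h+7+6\ell\le8\ell+7$ points.
\end{proof}

The poset $H$ uses more minimal points than the number of digits it controls. We recover this loss by identifying the surplus with maximal points of a smaller poset, and reversing the order at each step.

\begin{proof}[Proof of Theorem~\ref{thm:top}]
Let $k_0$ be a sufficiently large constant, and let $C\ge54$ be sufficiently large in terms of $k_0$. Let $q(k)$ be the largest power of two with $12q(k)\le\log k$. We prove by induction that for every $k\ge k_0$, there is a poset with $k$ ideals, at least $3q(k)$ maximal elements, and at most $\log k+C(\log\log k)^2$ points. For $k_0\le k\le k_0^2$, place an antichain of size $3q(k)$ above a chain of $k-2^{3q(k)}$ points.

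Now let $k>k_0^2$, and apply Lemma~\ref{lem:poset} with $q=2^\ell=q(k)$. Since $q$ is large, we have $|H|\le5q$, and so $0\le\iota(H)-2^{|M|}\le k/2$. As $|M|\ge N$, the number
\[
k'\coloneqq\bigl(k-\iota(H)+2^{|M|}\bigr)/2^N
\]
is an integer. Moreover, $\frac18\log k<N\le\frac13\log k$, which gives
\[
\tfrac12\log k\le\log k'\le\log k-N\le\tfrac78\log k.
\]
Let $Q$ be the poset given by the inductive hypothesis for $k'$. Since $q(k')\ge q/2$, it has at least $3q/2\ge q+6\ell\ge|M|-N$ maximal elements.

Choose a set $Z$ of $|M|-N$ maximal elements of $Q$, and identify it with a subset of $M$. On the union of $Q$ and $H$, keep the relations of both posets, and also put every point of $Q\setminus Z$ below every point of $Y$. This defines a poset $P$, because the points of $Z$ are maximal in $Q$ and minimal in $H$.

An ideal of $P$ avoiding $Y$ consists of an ideal of $Q$ and an arbitrary subset of the $N$ points of $M\setminus Z$. An ideal meeting $Y$ consists of all of $Q\setminus Z$ and an arbitrary ideal of $H$ meeting $Y$. Therefore
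\[
\iota(P)=2^Nk'+\iota(H)-2^{|M|}=k.
\]
Write $L\coloneqq\log\log k$. Then $\log\log k'\le L-\frac16$ and $8\ell+7\le9L$, so
\[
|P|=|Q|+N+|Y|\le\log k+C\bigl(L-\tfrac16\bigr)^2+9L\le\log k+CL^2.
\]
The $N\ge3q$ points of $M\setminus Z$ are minimal in $P$, so reversing the order of $P$ completes the induction.

This proves the bound on $m(k)$. Duplicating a point of a topological space does not change its number of open sets. Hence every $k\ge2$ with $m(k)\le n$ is attained on exactly $n$ points, and the bound on $f(n)$ follows.
\end{proof}

\section{Concluding Remarks}

We have shown that $\beta(k)=(\frac12+o(1))(\log\log k)^2/\log\log\log k$ for almost all $k$, and that this value is asymptotically the worst case. The same holds if only monotone DNFs are allowed. Theorems~\ref{thm:upper} and~\ref{thm:lower} both have relative error $O(\log\log L/\log L)$, where $L$ is about $\log\log k$. It would be interesting to find the second-order term, and to decide whether negations affect it.

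For topologies, Theorem~\ref{thm:top} and~\cite{EE} give $2^{n-O(\log^2n)}\le f(n)=o(2^n)$. This fixes the exponential growth rate, but we have not determined the order of $n-\log f(n)$. In Lemma~\ref{lem:poset}, each point $d_s$ controls only three digits, and letting this number grow with $q$ is a natural way to try to improve the lower bound.

\begin{thebibliography}{99}

\bibitem{Berger} J.~M. Berger, \emph{A note on error detection codes for asymmetric channels}, Information and Control, 4 (1961), pp.~68--73.

\bibitem{CFMV} S.~Chakraborty, D.~Fried, K.~S. Meel and M.~Y. Vardi, \emph{From weighted to unweighted model counting}, in Proceedings of IJCAI 2015, pp.~689--695.

\bibitem{CGM} L.~S. Chandran, R.~Gajjala and K.~S. Meel, \emph{CNFs and DNFs with exactly $k$ solutions}, in Proceedings of SAT 2025, LIPIcs 341, Article 9; arXiv:2506.07268.

\bibitem{EE} P.~Erd\H{o}s and M.~Ern\'e, \emph{Clique numbers of graphs}, Discrete Math., 59 (1986), pp.~235--241.

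\bibitem{KN} B.~Kov\'acs and Z.~L. Nagy, \emph{Cardinalities of the total number of independent sets}, arXiv:2505.24794 (2025).

\bibitem{NPS} M.~Neve, A.~Pokrovskiy and A.~Shapiro, \emph{Range of clique counts in graphs}, arXiv:2609.21739 (2026).

\bibitem{RT} K.~Ragnarsson and B.~E. Tenner, \emph{Obtainable sizes of topologies on finite sets}, J. Combin. Theory Ser. A, 117 (2010), pp.~138--151.

\bibitem{Sharp} H.~Sharp, Jr., \emph{Cardinality of finite topologies}, J. Combin. Theory, 5 (1968), pp.~82--86.

\bibitem{Stanley} R.~P. Stanley, \emph{On the number of open sets of finite topologies}, J. Combin. Theory Ser. A, 10 (1971), pp.~74--79.

\bibitem{Stephen} D.~Stephen, \emph{Topology on finite sets}, Amer. Math. Monthly, 75 (1968), pp.~739--741.

\bibitem{Valiant} L.~G. Valiant, \emph{The complexity of enumeration and reliability problems}, SIAM J. Comput., 8 (1979), pp.~410--421.

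\end{thebibliography}

\end{document}
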